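\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def \bR {\mathbb R}
\def \cA {\mathcal A}
\def \fg {\mathfrak g}
\def \id {\text{\rm I}}
\def \eps {\varepsilon}
\def \IM {{\rm Im}\, }
\def \spec {{\rm sp}}

\begin{document}

\title{A short proof that the two constructions of the Rumin complex\\ on homogeneous Lie groups coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V. Fischer and F. Tripaldi showed that the Rumin complex of a homogeneous Lie group can be obtained from a Cauchy integral of the resolvent of the operator $\Box=dd_0^t+d_0^td$. We give a short, self-contained proof of their theorem, based on one formula for this resolvent. We then deduce the other properties of their construction, and illustrate it on the Engel group.
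\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Rumin complex $(E_0^\bullet,d_c)$ is a substitute for the de Rham complex which first appeared in contact geometry \cite{Rum94} and was then extended to Carnot groups \cite{Rum99,Rum01}. It is built from a projection $\Pi_E$ on differential forms, given in terms of a partial inverse of the Chevalley--Eilenberg differential $d_0$.

A second construction originates in the Bernstein--Gelfand--Gelfand sequences of parabolic geometry \cite{CSS01,CD01}, in the form given to them by S. Dave and S. Haller \cite{DH22}. Its starting point is the operator $\Box=dd_0^t+d_0^td$. A Cauchy integral of the resolvent of $\Box$ defines an operator $P$, which leads to an invertible operator $L$ and to a differential $D$. The main theorem of V. Fischer and F. Tripaldi in \cite{FT22} states that, on every homogeneous Lie group,
$$
P=\Pi_E\qquad\mbox{and}\qquad D=d_c .
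$$
The same authors later extended it to filtered Riemannian manifolds \cite{FT23}. Related constructions for abstract filtered complexes may be found in \cite{GT23,Tri26}.

\smallskip

The proof in \cite{FT22} first develops the theory of $P$. A double contour integral shows that $P$ is a projection. Conjugating $\Box$ by $L$ shows that $P$ projects onto the kernel of a high power of $\Box$, along the image of that power. A nilpotency argument gives $Pd_0^t=0$. The images and kernels of $P$ and $\Pi_E$, determined separately, are then compared.

Our proof uses none of these steps, because it requires no prior knowledge of $P$. We observe that $\Pi_E$ annihilates $\Box$ on both sides and that $\Box+\Pi_E$ is invertible. Hence, for small $z\neq0$,
$$
(z-\Box)^{-1}=\frac{\Pi_E}{z}+(\id-\Pi_E)(z-\Box-\Pi_E)^{-1},
$$
where the last term is holomorphic at $0$. Taking the residue gives $P=\Pi_E$, and one more line gives $D=d_c$. The properties of $P$ listed above become corollaries. We also obtain a closed formula for $L^{-1}$, and we identify the homotopy operator of \cite{FT22} with Rumin's.

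\smallskip

Several ingredients are due to others. Lemma \ref{lem_PiE} is Rumin's \cite{Rum99,Rum01}, and the computation that proves it is familiar from homological perturbation theory \cite{Cra04}. D. Calderbank and T. Diemer \cite{CD01} define their projection in parabolic geometry by a formula of the same shape as Rumin's, and in the flat case it too annihilates the box operator. Dave and Haller \cite{DH22} characterise $P$ as the only filtration-preserving projection that commutes with $\Box$ and has a prescribed graded part. The operators $L$ and $g$ below come from their paper, $L$ being the usual intertwiner of two projections \cite{Kat66}. Recognising the spectral idempotent $p$ of an element $a$ through the invertibility of $a+p$ is a standard device for Drazin inverses, see J. Koliha \cite{Kol96}. Our contribution is to apply this device to Rumin's projection. No result of these works is assumed in the proofs.

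\smallskip

Section \ref{sec_setting} sets the notation, and Section \ref{sec_Rumin} establishes the few identities we need for $\Pi_E$. The main theorem is proved in Section \ref{sec_main}. In Section \ref{sec_further}, we derive from it the other results of \cite[Section 4]{FT22}. The Engel group is discussed in Section \ref{sec_Engel}.

\section{Differential forms on a homogeneous Lie group}
\label{sec_setting}

\subsection{The weights}

Let $G$ be a homogeneous Lie group \cite{FS82}. Thus $G$ is connected and simply connected, and its Lie algebra $\fg$ has a basis $X_1,\ldots,X_n$ for which the maps $X_j\mapsto r^{\upsilon_j}X_j$, $r>0$, are automorphisms. The numbers $\upsilon_j$ are arbitrary positive reals. We denote the dual basis by $\theta^1,\ldots,\theta^n$, and we declare the forms
$$
\theta^I=\theta^{i_1}\wedge\cdots\wedge\theta^{i_k},\qquad i_1<\cdots<i_k,
$$
to be an orthonormal basis of the space $\bigwedge^\bullet\fg^*$ of left-invariant forms. The \emph{weight} of $f\theta^I$, $f\in C^\infty(G)$, is $\upsilon_{i_1}+\cdots+\upsilon_{i_k}$. The space $\Omega^\bullet G$ of smooth forms is the direct sum of finitely many weight spaces, say $N$ of them. We allow complex coefficients in order to take resolvents.

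Let $\cA$ be the algebra of differential operators on $\Omega^\bullet G$ that do not decrease weights. For $S,T\in\cA$, we write
$$
S\equiv T\qquad\mbox{when}\quad S-T\ \mbox{strictly increases weights}.
$$
The operators $T\equiv0$ form a two-sided ideal of $\cA$, so congruences may be added and multiplied. Each of these operators satisfies $T^N=0$.

An endomorphism of $\bigwedge^\bullet\fg^*$ extends $C^\infty(G)$-linearly to $\Omega^\bullet G$. We call such operators \emph{algebraic}, and we write $\spec(T_0)$ for the set of eigenvalues of an algebraic operator $T_0$.

\begin{lemma}
\label{lem_Neumann}
Let $T_0$ be algebraic and weight-preserving, and let $T\equiv T_0$. Then $z-T$ is invertible in $\cA$ for $z\notin\spec(T_0)$, and its inverse is a rational function of $z$ with poles in $\spec(T_0)$. In particular, if $T\equiv\id$, then $T$ is invertible in $\cA$ and $T^{-1}\equiv\id$.
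\end{lemma}

By a rational function we mean a finite sum $\sum_i f_i(z)T_i$, with $T_i\in\cA$ fixed and $f_i$ scalar rational functions. Contour integrals of such sums are taken term by term.

\begin{proof}
Put $R=(z-T_0)^{-1}$. Then $z-T=(z-T_0)\big(\id-R(T-T_0)\big)$ and $R(T-T_0)\equiv 0$. Hence $z-T$ has the inverse $\sum_{j=0}^{N-1}\big(R(T-T_0)\big)^jR$.
\end{proof}

\subsection{The operators $d_0$, $d_0^{-1}$, $\Pi_0$ and $\Box_0$}

The Chevalley--Eilenberg differential $d_0$ is the algebraic operator that agrees with $d$ on left-invariant forms. It preserves weights because the dilations are automorphisms. Since $(d-d_0)(f\theta^I)=\sum_j(X_jf)\,\theta^j\wedge\theta^I$, we have
$$
d\equiv d_0 .
$$

Let $d_0^t$ be the transpose of $d_0$. As $d_0^2=0$, there is an orthogonal decomposition
$$
\Omega^\bullet G=E_0\oplus F_0,\qquad E_0:=\ker d_0\cap\ker d_0^t,\qquad F_0:=\IM d_0\oplus\IM d_0^t .
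$$
We denote by $\Pi_0$ the orthogonal projection onto $E_0$. The partial inverse $d_0^{-1}$ is the inverse of the bijection $d_0:\IM d_0^t\to\IM d_0$, extended by zero on $(\IM d_0)^\perp$. Thus $d_0d_0^{-1}$ and $d_0^{-1}d_0$ are the orthogonal projections onto $\IM d_0$ and $\IM d_0^t$, and
\begin{gather}
\Pi_0=\id-d_0d_0^{-1}-d_0^{-1}d_0,\qquad d_0^{-1}d_0d_0^{-1}=d_0^{-1},\qquad (d_0^{-1})^2=0,
\label{eq_d0inv}\\
d_0^t=(d_0^td_0)\,d_0^{-1}=d_0^{-1}\,(d_0d_0^t).
\label{eq_d0t}
\end{gather}
The products of $\Pi_0$ with $d_0$ and with $d_0^{-1}$ vanish, in either order.

The operator $\Box_0:=d_0d_0^t+d_0^td_0$ is symmetric and satisfies $\langle\Box_0\alpha,\alpha\rangle=|d_0\alpha|^2+|d_0^t\alpha|^2$. Its kernel is therefore $E_0$, so that
\begin{equation}
\label{eq_Box0}
0\notin\spec(\Box_0+\Pi_0).
\end{equation}
All these operators are algebraic. They preserve weights, since $d_0$ does and the weight spaces are mutually orthogonal.

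\section{Rumin's construction}
\label{sec_Rumin}

Let $b:=-d_0^{-1}(d-d_0)$. As $b\equiv0$, Lemma \ref{lem_Neumann} allows us to set
\begin{equation}
\label{eq_Rumin}
Q:=(\id-b)^{-1}d_0^{-1},\qquad \Pi_E:=\id-dQ-Qd,\qquad d_c:=\Pi_0\,d\,\Pi_E\,\Pi_0 .
\end{equation}
The operator $d_c$ is the Rumin differential.

\begin{lemma}[Rumin]
\label{lem_PiE}
The operator $\Pi_E$ satisfies:
\begin{enumerate}
\item $\Pi_E\equiv\Pi_0$ and $d\,\Pi_E=\Pi_Ed$;
\item $\Pi_Ed_0^{-1}=d_0^{-1}\Pi_E=0$;
\item $\Pi_E^2=\Pi_E=\Pi_E\Pi_0\Pi_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $Q\equiv d_0^{-1}$, $d\equiv d_0$ and $d^2=0$.

With $b':=-(d-d_0)d_0^{-1}\equiv0$, the second identity in \eqref{eq_d0inv} gives
$$
d_0^{-1}d\,d_0^{-1}=(\id-b)\,d_0^{-1}=d_0^{-1}(\id-b').
$$
Therefore
\begin{equation}
\label{eq_Q}
Q=(\id-b)^{-1}d_0^{-1}=d_0^{-1}(\id-b')^{-1}
\qquad\mbox{and}\qquad
Q\,d\,d_0^{-1}=d_0^{-1}=d_0^{-1}d\,Q .
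\end{equation}
Since $(d_0^{-1})^2=0$, we also have $Qd_0^{-1}=d_0^{-1}Q=0$. Inserting these identities in the definition of $\Pi_E$ gives (2).

By (2) and \eqref{eq_Q}, $\Pi_EQ=0$, so $\Pi_E(\id-\Pi_E)=d\,\Pi_EQ+\Pi_EQd=0$. By (2) again, $\Pi_E(\id-\Pi_0)\Pi_E=\Pi_E(d_0d_0^{-1}+d_0^{-1}d_0)\Pi_E=0$. This proves (3).
\end{proof}

\section{The equivalence of the two constructions}
\label{sec_main}

\subsection{The construction with $\Box$}

The operator $\Box:=dd_0^t+d_0^td$ satisfies $\Box\equiv\Box_0$. By Lemma \ref{lem_Neumann}, its resolvent is a rational function with poles in $\spec(\Box_0)$. Following \cite{FT22}, we define two elements of $\cA$ by
$$
P:=\frac1{2\pi i}\oint_{|z|=\eps}(z-\Box)^{-1}dz,
\qquad
L:=P\Pi_0+(\id-P)(\id-\Pi_0),
$$
where $\eps>0$ is smaller than all the non-zero eigenvalues of $\Box_0$. In other words, $P$ is the residue of the resolvent at $0$.

\subsection{The main theorem}

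\begin{theorem}[Fischer--Tripaldi]
\label{thm_main}
Let $G$ be a homogeneous Lie group. Then $P=\Pi_E$, the operator $L$ is invertible in $\cA$, and $D:=L^{-1}dL\,\Pi_0$ satisfies
$$
D=\Pi_0L^{-1}dL\,\Pi_0=d_c .
$$
\end{theorem}

\begin{proof}
By \eqref{eq_d0t} and Lemma \ref{lem_PiE} (2), $d_0^t\Pi_E=\Pi_Ed_0^t=0$. As $\Pi_E$ commutes with $d$, it follows that
\begin{equation}
\label{eq_kill}
\Box\,\Pi_E=\Pi_E\,\Box=0 .
\end{equation}
Moreover, $\Box+\Pi_E\equiv\Box_0+\Pi_0$. By \eqref{eq_Box0} and Lemma \ref{lem_Neumann}, $(z-\Box-\Pi_E)^{-1}$ is a rational function with no pole at $0$. From \eqref{eq_kill} and $\Pi_E^2=\Pi_E$, we get
$$
(z-\Box)\Pi_E=z\,\Pi_E
\qquad\mbox{and}\qquad
(z-\Box)(\id-\Pi_E)=(\id-\Pi_E)(z-\Box-\Pi_E).
$$
Hence, for small $z\neq0$,
$$
(z-\Box)^{-1}=\frac{\Pi_E}{z}+(\id-\Pi_E)(z-\Box-\Pi_E)^{-1},
$$
since multiplying the right-hand side on the left by $z-\Box$ gives $\Pi_E+(\id-\Pi_E)=\id$. The residue at $0$ is $P=\Pi_E$.

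In particular $P\equiv\Pi_0$, so $L\equiv\Pi_0^2+(\id-\Pi_0)^2=\id$ and $L$ is invertible. Finally, we use $L\Pi_0=P\Pi_0$ together with the identities $dP=Pd$ and $P\Pi_0P=P$ of Lemma \ref{lem_PiE}:
$$
L\,d_c=P\Pi_0\,dP\,\Pi_0=P\Pi_0P\,d\,\Pi_0=P\,d\,\Pi_0=dP\,\Pi_0=dL\,\Pi_0 .
$$
Thus $D=d_c$, and $\Pi_0D=D$ because $\Pi_0d_c=d_c$.
\end{proof}

\section{Further properties of the construction}
\label{sec_further}

The main theorem is now proved. In this section we read off from it the remaining results of \cite[Section 4]{FT22}, using $P=\Pi_E$ throughout.

\subsection{The operators $P$ and $L$}

\begin{proposition}
\label{prop_PL}
The operators $P$ and $L$ preserve degrees and have the following properties.
\begin{enumerate}
\item $P$ is a projection commuting with $d$, $d_0^t$ and $\Box$. Moreover, $P\equiv\Pi_0$ and $\Pi_0P\Pi_0=\Pi_0$.
\item $\Box$ vanishes on $\IM P$ and is invertible on $\ker P$. For every $m\geq1$,
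$$
\IM P=\ker\Box^m=\ker d_0^t\cap\ker(d_0^td),
\qquad
\ker P=\IM\Box^m=\IM d_0^t+\IM(dd_0^t).
$$
\item $PL=P\Pi_0=L\Pi_0$. Hence $L^{-1}dL\equiv d_0$ and $L^{-1}\Box L\equiv\Box_0$ commute with $\Pi_0=L^{-1}PL$.
\item $L^{-1}=\id+\Pi_0P-P\Pi_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $Q$ lowers degrees by one, so $P$ and $L$ preserve them. By \eqref{eq_Q}, $\Pi_0Q=Q\Pi_0=0$, whence $\Pi_0P\Pi_0=\Pi_0$. The rest of (1) has already been shown.

The invertible operator $A:=\Box+P$ commutes with $P$, and $\Box^m=A^m(\id-P)$. Thus $\ker\Box^m=\IM P$ and $\IM\Box^m=\ker P$, and $\Box=A$ on $\ker P$. Part (2) now follows from the inclusions
$$
\IM P\subset\ker d_0^t\cap\ker(d_0^td)\subset\ker\Box,
\qquad
\IM\Box\subset\IM d_0^t+\IM(dd_0^t)\subset\ker P .
$$

Part (3) holds because $P$ and $\Pi_0$ are projections, $L\equiv\id$, and $P$ commutes with $d$ and $\Box$.

For (4), let $M:=\id+\Pi_0P-P\Pi_0$. Then $MP=\Pi_0P$ and $M(\id-P)=\id-P\Pi_0$, so
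$ML=\Pi_0P\Pi_0+(\id-P\Pi_0)(\id-\Pi_0)=\id$.
\end{proof}

\subsection{The complexes $(F_0^\bullet,C)$ and $(E_0^\bullet,D)$}

Let $C:=L^{-1}dL(\id-\Pi_0)$. The operator $L^{-1}dL=D+C$ has square zero and commutes with $\Pi_0$. It is therefore the direct sum of two complexes $(E_0^\bullet,D)$ and $(F_0^\bullet,C)$. We set
$$
g:=\Pi_0+Cd_0^{-1}+d_0^{-1}d_0 .
$$
On $F_0$ we have $d_0^t\Box_0^{-1}=d_0^{-1}$, because $d_0^{-1}\Box_0=d_0^t$. So $g$ is the operator of the same name in \cite{FT22}, extended by the identity on $E_0$, and the homotopy operator used there is $h:=Lg\,d_0^{-1}(Lg)^{-1}$.

\begin{proposition}
\begin{enumerate}
\item The operator $g$ is invertible in $\cA$, commutes with $\Pi_0$ and satisfies $Cg=gd_0$. The complex $(F_0^\bullet,C)$ is acyclic.
\item The maps $\Pi_0L^{-1}:(\Omega^\bullet G,d)\to(E_0^\bullet,D)$ and $L:(E_0^\bullet,D)\to(\Omega^\bullet G,d)$ are chain maps, with
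$$
(\Pi_0L^{-1})L=\Pi_0\qquad\mbox{and}\qquad\id-L(\Pi_0L^{-1})=dQ+Qd .
$$
\item $h=Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $C\equiv d_0$, we have $g\equiv\id$ by \eqref{eq_d0inv}, so $g$ is invertible. Directly from the definition, $g\Pi_0=\Pi_0=\Pi_0g$ and $Cg=Cd_0^{-1}d_0=gd_0$. Hence $(F_0^\bullet,C)$ is isomorphic to $(F_0^\bullet,d_0)$, which is acyclic since $d_0d_0^{-1}+d_0^{-1}d_0=\id$ on $F_0$.

Part (2) follows from $L^{-1}dL=D+C$ and $L\Pi_0L^{-1}=P=\id-dQ-Qd$.

For (3), note that $Ld_0^{-1}=gd_0^{-1}=d_0^{-1}$. This gives $h=d_0^{-1}(Lg)^{-1}$ and $Lg=P\Pi_0+dd_0^{-1}+d_0^{-1}d_0$. Since $QP=Qd_0^{-1}=0$, \eqref{eq_Q} yields $QLg=d_0^{-1}$, that is, $Q=h$.
\end{proof}

As $G$ is diffeomorphic to $\bR^n$, part (2) and the Poincar\'e lemma give the cohomology.

\begin{corollary}
With real coefficients, $H^0(E_0,D)\cong\bR$ and $H^k(E_0,D)=\{0\}$ for $k\geq1$.
\end{corollary}

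\subsection{Duality}

Let $\star$ be the Hodge operator for the volume form $\theta^1\wedge\cdots\wedge\theta^n$. We write $T^t$ for the formal transpose of $T$ with respect to the bilinear pairing $\int_G\alpha\wedge\star\beta$.

\begin{proposition}
On $\Omega^kG$, we have
$$
\star\,\Box\,\star=(-1)^{k(n-k)}\Box^t,\qquad
\star P\star=(-1)^{k(n-k)}P^t,\qquad
\star L\star=(-1)^{k(n-k)}L_1,
$$
where $L_1:=P^t\Pi_0+(\id-P^t)(\id-\Pi_0)$ is a differential operator with a differential inverse. On $\Omega^{k+1}G$, we have $D^t=(-1)^{kn+1}\star D\star$.
\end{proposition}

\begin{proof}
Let $J$ be the isometry equal to $(-1)^{k(k+1)/2}\star$ on $\Omega^kG$. If $T$ preserves degrees, then $J^{-1}TJ=(-1)^{k(n-k)}\star T\star$ on $\Omega^kG$. If $T$ raises degrees by one, then $J^{-1}TJ=(-1)^{kn+1}\star T\star$ on $\Omega^{k+1}G$.

Applying the Leibniz rule to $\alpha\wedge\star\beta$, Stokes' theorem gives $d^t=J^{-1}dJ$. The same computation gives $d_0^t=J^{-1}d_0J$, because $d_0$ vanishes in degree $n-1$: all the weights in this degree are smaller than that of the volume form. Transposing, $d_0=J^{-1}d_0^tJ$.

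Consequently $\Box_0$ commutes with $J$, hence so does $\Pi_0$, and $\Box^t=d_0d^t+d^td_0=J^{-1}\Box J$. Taking the residues of the resolvents, we obtain $P^t=J^{-1}PJ$, and then $L_1=J^{-1}LJ$. Finally, $D=\Pi_0dP\Pi_0$ gives
$$
D^t=\Pi_0P^td^t\Pi_0=J^{-1}\Pi_0Pd\,\Pi_0J=J^{-1}DJ. \qedhere
$$
\end{proof}

\section{The example of the Engel group}
\label{sec_Engel}

In practice, there is no need to expand the resolvent. If $\alpha\in E_0$, then $P\alpha=\alpha-Qd\alpha$ belongs to $\alpha+\IM d_0^t$ and satisfies $d_0^tdP\alpha=0$. These conditions determine $P\alpha$, and $D\alpha=\Pi_0dP\alpha$.

Consider the Engel algebra with $[X_1,X_2]=X_3$ and $[X_1,X_3]=tX_4$, where $t>0$, and with weights $1,1,2,3$. The basis forms that are not closed are given by
$$
d_0\theta^3=-\theta^{1,2},\qquad d_0\theta^4=-t\theta^{1,3},\qquad
d_0\theta^{2,4}=-t\theta^{1,2,3},\qquad d_0\theta^{3,4}=-\theta^{1,2,4}.
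$$

In degree one, $\alpha=f_1\theta^1+f_2\theta^2$ and $P\alpha=\alpha+u\theta^3+v\theta^4$. The coefficients of $\theta^{1,2}$ and $\theta^{1,3}$ in $dP\alpha$ must vanish, so $u=X_1f_2-X_2f_1$ and $v=(X_1u-X_3f_1)/t$. Then
$$
D\alpha=(X_2u-X_3f_2)\,\theta^{2,3}+(X_1v-X_4f_1)\,\theta^{1,4}.
$$

In degree two, $\alpha=f_1\theta^{2,3}+f_2\theta^{1,4}$ and $P\alpha=\alpha+u\theta^{2,4}+v\theta^{3,4}$. The coefficients of $\theta^{1,2,3}$ and $\theta^{1,2,4}$ in $dP\alpha$ must vanish, so $u=X_1f_1/t$ and $v=X_1u-X_2f_2$. Then
$$
D\alpha=(X_1v-X_3f_2)\,\theta^{1,3,4}+(X_4f_1-X_3u+X_2v)\,\theta^{2,3,4}.
$$
After using the commutation relations, these are the operators found in \cite[Section 5]{FT22}.

\end{document}
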